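\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,bbm}
\usepackage[round]{natbib}
\usepackage[colorlinks,allcolors=blue]{hyperref}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\one}{\mathbbm{1}}
\newcommand{\pa}{\operatorname{pa}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\wu}{w^{\circ}}
\newcommand{\norm}[1]{\left\lVert #1\right\rVert}
\newcommand{\indep}{\perp\!\!\!\perp}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}

\title{Population Size Estimation with Referrals and Hidden Heterogeneity:
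A Complete Graphical Criterion for Generic Identification}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Capture-recapture lists are dependent because they refer units to one another
and because they share unmeasured causes. We determine which patterns of such
dependence identify the size of a closed population. The pattern is an
arbitrary acyclic causal diagram, with no restriction on the hidden variables or
the capture mechanisms. The answer depends on one integer $c$ read from the
diagram, its number of equality constraints. If $c=0$, the population size is
generically not identified. If $c\geq1$, every positive observed distribution
leaves finitely many candidates, and a generic one leaves exactly one, given by
a rational formula. This includes diagrams in which no two lists are
conditionally independent and no highest-order interaction vanishes. If
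$c\geq2$, the diagram need not be known: generically, the smallest model that
fits the observed distribution gives the true population size, even when
log-linear and latent class models compete. The threshold $c\geq 2$ is sharp, and
genericity cannot be dropped. All results hold conditionally on covariates. We
also give a one-step estimator that attains the semiparametric efficiency bound
of the true diagram, with flexibly estimated capture probabilities and a
diagram selected from the data.
\end{abstract}

\section{Introduction}

Counts of undiagnosed patients, of people who use drugs, and of deaths in armed
conflict are often obtained by linking several incomplete \textit{lists} and
extrapolating to the units that none of them recorded
\citep{hook1995,manrique2016}. The extrapolation requires an identifying
assumption. Assumptions that fit the observed data equally well can give very
different answers \citep{link2003,aleshin2024}, so this choice is the central
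difficulty of the method.

Dependence between lists has two main sources. The first is \textit{referral}:
appearing on one list changes the chance of appearing on another. The second is
\textit{hidden heterogeneity}: an unmeasured trait makes a unit more visible to
several lists. Analysts often know something about both, and a causal diagram is
a natural way to record that knowledge. The standard assumptions of
independence or of a vanishing log-linear interaction do not follow from it in
general. For instance, \citet{jones2014} show that referrals can invalidate the
usual log-linear analysis.

\citet{dulce2024} seek an interpretable assumption that is compatible with
flexible covariate adjustment. They show that it suffices for a subset of the
lists to have no highest-order interaction among the units missed by the other
lists. \citet{aleshin2024} call for further explicit assumptions. Sufficient
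conditions of this kind leave two basic questions open. Exactly which patterns
of referral and hidden heterogeneity determine the population size? And must the
analyst know the pattern in advance? We answer both, in the sense of generic
identification.

\subsection{Contributions}

To each diagram $G$ we attach an integer $c(G)$, which counts its equality
constraints. For generic distributions, the population size behaves as follows.
\begin{center}
\begin{tabular}{lll}
\hline
 & Diagram known & Diagram unknown\\
\hline
$c(G)=0$ & not identified & not identified\\
$c(G)=1$ & identified & not identified\\
$c(G)\geq2$ & identified & identified\\
\hline
\end{tabular}
\end{center}
In more detail, we make three contributions.
\begin{itemize}
\item We give a necessary and sufficient condition, checkable in polynomial
time, for a diagram to identify the population size generically
(Theorem~\ref{thm:known}). Under the same condition, the identified set is finite
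at every positive distribution. Conditional independence between lists turns
out to be unnecessary.

\item We show that when $c(G)\geq2$, no other diagram model, hierarchical
log-linear model or latent class model of the same or smaller dimension can
reproduce generic observed data (Theorem~\ref{thm:unknown}). Models with the
same equality constraints count as one here. A single rule therefore recovers
the population size under all such diagrams, and it abstains when $c(G)\leq1$.

\item We derive the efficiency bound for every identifying diagram and a
one-step estimator that attains it (Theorems~\ref{thm:eif}
and~\ref{thm:onestep}). When $c(G)\geq 2$, selecting the diagram from the data
has no first-order cost at a generic distribution.
\end{itemize}

\paragraph{Paper outline}
Section~\ref{sec:setup} sets up the problem and reviews earlier strategies.
Sections~\ref{sec:known} and~\ref{sec:unknown} treat identification with a known
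and an unknown diagram. Sections~\ref{sec:est} and~\ref{sec:n} cover estimation
and inference. Section~\ref{sec:ex} works through two examples, and
Section~\ref{sec:conc} concludes. Proofs are in the Appendix.

\section{Problem Setup}\label{sec:setup}

A closed population has unknown size $n$. Unit $i$ has covariates $X_i$ and a
capture profile $Y_i\in\{0,1\}^K$, and the pairs $(X_i,Y_i)$ are iid from $\PP$.
We observe the $N$ units with $Y_i\neq0$, which are iid from
$\QQ=\PP(\cdot\mid Y\neq0)$. Write $\psi=\PP(Y\neq0)$ and
$\gamma(x)=\PP(Y\neq0\mid X=x)>0$. Since $\E N=n\psi$, the task is to learn
$\psi^{-1}$.

Following \citet{dulce2024}, we may restrict attention to $J\leq K$ lists, among
the units that the remaining lists miss. Taking $J=K$ involves no such
restriction. For $y\in\{0,1\}^J$ define
\[
w_y(x)=\frac{\PP\{Y=(y,0,\dots,0)\mid X=x\}}{\gamma(x)} .
\]
For $y\neq0$ this is the observable probability
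$q_y(x)=\QQ\{Y=(y,0,\dots,0)\mid X=x\}$. The remaining entry is
$w_0(x)=\gamma(x)^{-1}-1$, and
\begin{equation}\label{eq:psi}
\psi^{-1}=\E_\QQ\big[\gamma(X)^{-1}\big]=1+\E_\QQ\big[w_0(X)\big].
\end{equation}
We call a vector $w$ indexed by $\{0,1\}^J$ a \textit{table}. Its
\textit{missing cell} is $w_0$ and its \textit{observed part} is
$\pi w=(w_y)_{y\neq0}$. By \eqref{eq:psi}, identification amounts to recovering
$w_0(x)$ from $\pi w(x)=q(x)$. We suppress $x$ when discussing identification.

\subsection{Earlier identification strategies}

The classical assumptions are independence of two lists and the absence of a
highest-order interaction \citep{fienberg1972}. Efficient estimation under such
assumptions was developed by \citet{you2021}, and with covariates by
\citet{das2024} and \citet{dulce2024}. Graphs have been used to organize
log-linear models, without latent variables \citep{madigan1997} and with them
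\citep{stanghellini2004}. \citet{aleshin2020} characterizes identification in
latent class models with a given number of classes. \citet{jones2014} and
\citet{schaller2026} study parametric models for referrals and other asymmetric
interactions between lists. We know of no earlier criterion that covers general
diagrams with unrestricted hidden variables.

Our starting point comes from causal inference. Besides conditional
independences, a diagram with hidden variables can imply \textit{Verma
constraints} \citep{robins1986,verma1990}. They are enumerated by the algorithm
of \citet{tian2002} and define the nested Markov model \citep{richardson2023}.
\citet{evans2018} proved that there are no other equality constraints for
discrete data. Verma constraints have been used to recover distributions from
missing data \citep[see][]{mohan2021}, and \citet{evansdidelez2015} use marginal
independence to recover generically from selection bias. Our difficulty is that
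the constraints are nonlinear in the missing cell. They can have several
solutions, and different diagrams give different equations.

\section{Causal Diagrams Among the Unobserved}\label{sec:known}

A \textit{diagram} $G$ consists of a directed acyclic graph on the lists
$[J]=\{1,\dots,J\}$ and finitely many hidden variables, each of which points into
some of the lists. An arrow $j\to k$ permits referral, or any other effect of
list $j$ on list $k$. We write $j\leftrightarrow k$ when the two lists share a
hidden parent, and $\pa(C)$ for the lists with an arrow into a member of $C$.
The model $\M(G)$ consists of the strictly positive tables of the form
\begin{equation}\label{eq:model}
w_y=\lambda\,\E\Big[\prod_{k=1}^J f_k\big(y_k\mid y_{\pa(k)},U_{(k)}\big)\Big],
\qquad\lambda>0 .
\end{equation}
Here the hidden variables are independent with arbitrary distributions,
$U_{(k)}$ collects those that point into $k$, and the $f_k$ are arbitrary
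conditional probabilities. Diagrams in which unrestricted hidden variables have
parents reduce to this form \citep{evans2016}. With covariates, we assume
$w(x)\in\M(G)$, and everything in \eqref{eq:model} may vary freely with $x$.

Applying Carath\'eodory's theorem to each hidden variable in turn shows that
$2^J$ states per variable suffice \citep[cf.][]{rosset2018}. Hence $\M(G)$ is a
semialgebraic set with a polynomial parametrization. Let $V(G)$ be its Zariski
closure, the set of complex tables satisfying every polynomial equation that
holds on $\M(G)$. It is an irreducible variety and a cone.

A property holds for \textit{generic} $w\in\M(G)$ if it holds outside the zero
set of a polynomial that does not vanish identically on $\M(G)$. The exceptions
then arise from a Lebesgue null set of parameters in \eqref{eq:model}, for any
finite number of hidden states that is at least $2^J$. This is the usual notion
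for latent variable models \citep{allman2009}.

\subsection{Identification in a known diagram}

Number the lists so that arrows go from smaller to larger labels. For a nonempty
$A\subseteq[J]$ with largest element $b$, the \textit{reduction} of $A$ starts
from $C=[J]$. It alternates the following steps, beginning with (S), until
neither changes $C$.
\begin{itemize}
\item[(S)] Remove every list of $C\setminus A$ that has no directed path inside
$C$ to $A\cap C$. These lists are \textit{summed out}.
\item[(F)] Remove every list of $C\setminus\{b\}$ that is not joined to $b$ by a
$\leftrightarrow$ path inside $C$. These lists are \textit{fixed}.
\end{itemize}
Let $C_A$ be the final set. Call $A$ \textit{free} if
$A\subseteq C_A\cup\pa(C_A)$, and \textit{constrained} otherwise. Define
\[
c(G)=\text{the number of constrained sets.}
\]
Free pairs are the densely connected pairs of \citet{shpitser2018}.
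Lemma~\ref{lem:local} shows that $c(G)$ is the codimension of $V(G)$. It also
shows that every constrained set contains a constrained pair, and a constrained
triple if it has at least three elements. So examining pairs and triples decides
whether $c(G)$ is $0$, $1$, or at least $2$.

For a positive observed part $q$, the \textit{identified set} is
$I_G(q)=\{w_0:w\in\M(G),\ \pi w=q\}$.

\begin{theorem}[Identification with a known diagram]\label{thm:known}
Let $G$ be any diagram.
\begin{enumerate}
\item[(a)] If $c(G)=0$, then for generic $w\in\M(G)$ the set $I_G(\pi w)$ contains
an open interval around $w_0$.
\item[(b)] If $c(G)\geq1$, then $I_G(q)$ is finite for every positive $q$.
\item[(c)] If $c(G)\geq1$, then a generic $w\in\M(G)$ is the only table in $V(G)$
with observed part $\pi w$. There is a rational function $g_G$ such that
$w_0=g_G(\pi w)$ for generic $w$.
\end{enumerate}
\end{theorem}

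Thus, when $c(G)\geq1$ and $w(X)$ is almost surely generic,
\[
\psi^{-1}=1+\E_\QQ\big[g_G\{q(X)\}\big].
\]
The diagram with two lists and no edges gives $g_G=q_{10}q_{01}/q_{11}$, which is
Corollary~1 of \citet{dulce2024}. At the other extreme, a hidden variable that
points into all lists gives $c(G)=0$. A missing edge is not enough for
identification: the diagram $1\to2\to3$ with $2\leftrightarrow3$ also has
$c(G)=0$. Section~\ref{sec:ex} gives two diagrams that identify the population
size without any conditional independence. It also shows that part (c) can fail
at exceptional tables.

\section{Identification When the Diagram Is Unknown}\label{sec:unknown}

In practice, analysts compare several models and favor a small one that fits.
The concern is that a wrong model may fit just as well and extrapolate
differently. We show that this is generically impossible within a large class of
competitors.

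A \textit{flip} of list $k$ exchanges the cells with $y_k=0$ and $y_k=1$. Let
$\wu$ be the uniform table, with all entries $2^{-J}$. A \textit{symmetric model}
is an irreducible variety of tables that is a cone, contains $\wu$, and is
invariant under every flip. Each $V(G)$ is a symmetric model, since flipping a
list only relabels arguments of the $f_k$. So are the Zariski closures of
hierarchical log-linear models and of latent class models with any given number
of classes.

Let $\V$ be any finite family of symmetric models of codimension at least two
that includes $V(G')$ for every diagram $G'$ with $c(G')\geq2$. The diagrams need
not share an ordering of the lists. Consider the following rule.
\begin{quote}
\textit{Smallest-model rule.} Among the members of $\V$ that contain a table with
observed part $q$, choose one of smallest dimension and report the missing cell
of that table. If there is none, abstain.
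\end{quote}

\begin{theorem}[Identification with an unknown diagram]\label{thm:unknown}
Let $G$ be any diagram.
\begin{enumerate}
\item[(a)] Suppose $c(G)\geq2$, and let $V'\neq V(G)$ be a symmetric model with
$\dim V'\leq\dim V(G)$. For generic $w\in\M(G)$, no table in $V'$ has observed
part $\pi w$. Hence, for generic $w\in\M(G)$, the rule is unambiguous, selects
$V(G)$, and reports $w_0$.
\item[(b)] If $c(G)\leq1$, the rule abstains for generic $w\in\M(G)$.
\item[(c)] If $c(G)=1$ and $J\geq3$, there is a diagram $G'$ with $c(G')=1$ such
that no function of $\pi w$ equals $w_0$ generically on both $\M(G)$ and
$\M(G')$.
\end{enumerate}
\end{theorem}

Intuitively, one constraint is spent on the missing cell, and the other
$c(G)-1$ are visible in the observed data. Part (a) says that the visible
constraints determine the invisible one. Together with (b), it shows that the
observed distribution generically reveals whether the population size can be
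recovered without knowing the diagram.

\begin{remark}
Genericity is an assumption, analogous to faithfulness in causal discovery
\citep{spirtes2000}. Adding units that no list can ever capture changes $w_0$ and
nothing else, so no method can detect them. In Theorem~\ref{thm:unknown} such a
population is an exceptional table, because its observed cells satisfy equations
that its diagram does not explain. The rule then counts the units that can be
captured.
\end{remark}

\section{Efficient Estimation}\label{sec:est}

Fix a diagram with $c(G)\geq1$ and write $V=V(G)$. Let $\delta_y$ be the table
with a one in cell $y$ and zeros elsewhere, and let $T_w$ be the tangent space of
$V$ at $w$. Call a positive $w\in V$ \textit{regular} if $V$ is smooth at $w$,
$\delta_0\notin T_w$, and no other positive table in $V$ has the same observed
part. Generic tables are regular, by Theorem~\ref{thm:known} and
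Lemma~\ref{lem:local}. We assume that $w(X)$ lies almost surely in a specified
compact set $\K$ of regular tables. This plays the role of the usual positivity
bound on the $q$-probabilities.

\subsection{Efficient influence function and efficiency bound}

For regular $w$, let $h(w)=(h_y(w))_{y\neq0}$ solve the least squares problem
\begin{equation}\label{eq:h}
\text{minimize }\sum_{y\neq0}w_yh_y^2
\quad\text{subject to}\quad
\sum_{y\neq0}h_yv_y=v_0\ \text{ for all }v\in T_w .
\end{equation}
Define $H=\sum_{y\neq0}h_y\{w(X)\}\one\{Y=(y,0,\dots,0)\}$. Since $V$ is a cone,
$w\in T_w$, and so $\E_\QQ(H\mid X)=w_0(X)$.

\begin{theorem}\label{thm:eif}
Suppose $w(X)$ lies almost surely in a compact subset of the interior of $\M(G)$,
relative to the real points of $V$. Then the efficient influence function for
$\psi^{-1}$ under the diagram $G$ is $\phi=1+H-\psi^{-1}$. The efficiency bound is
\[
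\Var_\QQ(\phi)=\Var_\QQ\{w_0(X)\}
+\E_\QQ\Big[\sum_{y\neq0}q_y(X)\,h_y\{w(X)\}^2-w_0(X)^2\Big].
\]
\end{theorem}

The interior condition says that the inequality constraints of the diagram are
not binding.

\subsection{One-step estimator}

Let $\widehat q$ be any estimator of $q$ built from a separate sample.
Cross-fitting can be used as usual \citep{chernozhukov2018}. Let $\widehat w(x)$
be a measurable minimizer of $\norm{\pi w-\widehat q(x)}$ over $w\in\K$, and let
$\widehat H$ be $H$ with $\widehat w$ in place of $w$. Writing $\QQ_N$ for the
sample average, the one-step estimator is
\[
\widehat\psi^{-1}=1+\QQ_N(\widehat H).
\]
It extends the estimators of \citet{das2024} and \citet{dulce2024} to
restrictions with several nonlinear equations.

When the diagram is unknown, specify a compact set $\K_{V'}$ of regular tables
for each $V'\in\V$, with $\K_V=\K$. Let $\widehat V$ have the smallest dimension
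among the models that satisfy
\begin{equation}\label{eq:select}
\QQ_N\big[\dist\{\widehat q(X),\pi\K_{V'}\}^2\big]\leq N^{-1/2},
\end{equation}
and compute the one-step estimator under $\widehat V$.

\begin{theorem}\label{thm:onestep}
Let $\xi^2=\int\norm{\widehat q(x)-q(x)}^2d\QQ(x)$.
\begin{enumerate}
\item[(a)] There is a constant $C_0$, depending only on $V$ and $\K$, such that
for every $N$,
\[
\E\Big[\big\{\widehat\psi^{-1}-\psi^{-1}-\QQ_N(\phi)\big\}^2\,\Big|\,\widehat q\Big]
\leq C_0\Big(\xi^4+\frac{\xi^2}{N}\Big).
\]
If $\xi=o_\PP(N^{-1/4})$, then $\sqrt N(\widehat\psi^{-1}-\psi^{-1})$ converges in
distribution to $\mathcal N\{0,\Var_\QQ(\phi)\}$.
\item[(b)] Suppose $c(G)\geq2$, $\xi=o_\PP(N^{-1/4})$, and $w(X)$ avoids the
exceptional set of Theorem~\ref{thm:unknown}(a) with positive probability. Then
$\PP(\widehat V=V)\to1$, and the estimator based on $\widehat V$ has the same
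limit.
\end{enumerate}
\end{theorem}

Part (b) holds at each fixed distribution. We do not claim uniformity near the
exceptional set.

\section{Inference for Total Population Size}\label{sec:n}

The resulting estimator of the population size is
$\widehat n=N\widehat\psi^{-1}=N+\sum_{i=1}^N\widehat H_i$.

\begin{corollary}\label{cor:n}
Under the asymptotic conditions of either part of Theorem~\ref{thm:onestep}, the
interval
\[
\widehat n\pm z_{1-\alpha/2}\Big\{\sum_{i=1}^N\widehat H_i(1+\widehat H_i)\Big\}^{1/2}
\]
covers $n$ with probability tending to $1-\alpha$ as $n\to\infty$.
\end{corollary}

\section{Examples: Identification Without Independence}\label{sec:ex}

Both diagrams below have four lists and $c(G)=2$. In neither is any pair of lists
$d$-separated by a set of other lists. In both, $\{1,2,3,4\}$ is free, so by
Lemma~\ref{lem:local} the model contains the table
$w_y=1+\varepsilon(-1)^{y_1+y_2+y_3+y_4}$ for small $\varepsilon\neq0$. In this
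table, every subset of two or more lists has a nonzero highest-order interaction
among the units missed by the rest. Thus neither diagram implies any of the
assumptions of \citet{dulce2024}. Nevertheless, both identify the population
size generically, even for an analyst who does not know them.

\subsection{A referral chain with one hidden variable}

Take $1\to2\to3\to4$, $1\to3$ and $2\leftrightarrow4$, the graph of
\citet{verma1990}. The constrained sets are $\{1,4\}$ and $\{1,3,4\}$. Let $p$ be
the normalized table, let $s_{y_1y_2}$ be the margins of $w$ on the first two
lists, and put
\[
m_{y_1y_2y_3}=p(Y_4=1\mid y_1,y_2,y_3),\qquad
\mu_z=\sum_{y_2}p(y_2\mid Y_1=1)\,m_{1y_2z}.
\]
Both $\mu_0$ and $\mu_1$ are observable. The constraints are
\[
\frac{s_{00}m_{00z}+s_{01}m_{01z}}{s_{00}+s_{01}}=\mu_z,\qquad z=0,1 .
\]
Whenever $\mu_1\neq m_{001}$, the equation for $z=1$ gives
\[
w_0=s_{01}\,\frac{m_{011}-\mu_1}{\mu_1-m_{001}}-q_{0001}-q_{0010}-q_{0011}.
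\]
For $z=0$, the left side is strictly decreasing in $w_0$, because $s_{00}$
increases and $s_{00}m_{000}=q_{0001}s_{00}/(w_0+q_{0001})$ decreases. So this
diagram, when known, identifies $w_0$ at every table of its model.

\subsection{A referral chain with two hidden variables}

Take $1\to2\to3\to4$, with separate hidden variables for $1\leftrightarrow3$ and
$1\leftrightarrow4$. The constrained sets are $\{2,4\}$ and $\{2,3,4\}$. Here
exceptional tables exist.

\begin{proposition}\label{prop:two}
The following table belongs to $\M(G)$ for both $w_0=2$ and $w_0=22$.
\[
\begin{array}{c|cccc}
 & y_3y_4=00 & 01 & 10 & 11\\ \hline
y_1y_2=00 & w_0 & 2 & 8 & 8\\
\phantom{y_1y_2={}}01 & 8 & 4 & 14 & 14\\
\phantom{y_1y_2={}}10 & 157 & 177 & 33 & 33\\
\phantom{y_1y_2={}}11 & 2 & 6 & 196 & 196
\end{array}
\]
\end{proposition}

Thus ``finite'' in Theorem~\ref{thm:known}(b) cannot be improved to ``at most one
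point'', and ``generic'' in Theorem~\ref{thm:known}(c) cannot be removed.

\section{Conclusions}\label{sec:conc}

For lists linked by acyclic referrals and unrestricted hidden heterogeneity, the
number of equality constraints decides generic identification of the population
size. One constraint is necessary and sufficient when the diagram is known, and
two when it is not. This gives a direct check of whether substantive knowledge
about the lists supports an estimate. It also gives a precise condition under
which choosing a model by fit and parsimony extrapolates correctly.

Several questions remain. We have not characterized the diagrams that identify
the population size with no exceptional tables. We condition on covariates, so
we do not exploit covariates known to affect only some lists. Cyclic referrals
and inference that is uniform near the exceptional set also need other
arguments.

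\newpage
\section*{Appendix}

\subsection*{A. The constraints of a diagram}

We write $\M=\M(G)$, $V=V(G)$ and $c=c(G)$. The profile $e_k$ has a single one, in
position $k$. For $B\subseteq[J]$, let $\chi_B(y)=(-1)^{\sum_{k\in B}y_k}$. The two
lemmas in this part put known results in the form we need, and we prove them for
completeness.

Consider the reduction of a set $A$ with largest element $b$. At each stage, let
$W$ be the set of lists that have not been summed out, so that $W\setminus C$
consists of the fixed lists. We always have $A\subseteq W$. We also have
$\pa(C)\subseteq W$, because a list that is summed out has no child among the
lists that remain in $C$. After the first step, $W\subseteq[b]$.

Let $w$ be a positive table with normalization $p$. At each stage we attach to
every $k\in C$ a positive function $\kappa_k$ of $y_{W\cap[k]}$ that sums to one
over $y_k$. Initially $\kappa_k=p(y_k\mid y_1,\dots,y_{k-1})$. Step (F) discards
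the functions of the removed lists. When step (S) removes a set $M$, we update
each remaining function by
\begin{equation}\label{eq:update}
\kappa_k\ \longleftarrow\
\frac{\sum_{y_{M\cap[k]}}\prod_{j\in C,\,j\leq k}\kappa_j}
     {\sum_{y_{M\cap[k]}}\prod_{j\in C,\,j<k}\kappa_j},
\end{equation}
where $C$ is the set before the step. Each $\kappa_k$ is a rational function of
the margin of $w$ on $[k]$.

\begin{lemma}[\citealp{tian2002}]\label{lem:tian}
If $w\in\M$, then at every stage $\kappa_b$ depends on $y$ only through
$y_{C\cup\pa(C)}$.
\end{lemma}

\begin{proof}
Let $L(S)=\E\prod_{j\in S}f_j$, a positive function of $y_{S\cup\pa(S)}$. We show
that $\kappa_k=L(C\cap[k])/L(C\cap[k-1])$ for all $k\in C$. This holds initially.
In step (S), no list of $M$ has a child in $C\setminus M$. Summing over the lists
of $M\cap[k]$ in decreasing order therefore deletes their factors from both
terms. In step (F), the retained and removed lists have no common hidden parent.
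Both terms factor accordingly, and the factors of the removed lists cancel.
\end{proof}

A \textit{separation} is a stage $(C,W)$ after the first step of a reduction,
together with a list $a\in W\setminus(C\cup\pa(C))$. The final stage for any
constrained set $A$ gives a separation with $a\in A$. For a separation, put
$Z=W\setminus\{a,b\}$ and
\[
F_z(w)=\kappa_b(y_b=1,\,y_a=1,\,y_Z=z)-\kappa_b(y_b=1,\,y_a=0,\,y_Z=z),
\qquad z\in\{0,1\}^Z .
\]
By Lemma~\ref{lem:tian}, these rational functions vanish on $\M$. They therefore
vanish on $V$ wherever they are defined.

For $y\in\{0,1\}^{b-1}$, let $m(y)=p(Y_b=1\mid y)$. The update \eqref{eq:update}
replaces $\kappa_b$ by a weighted average of its values, so
\begin{equation}\label{eq:linear}
F_z=-\sum_{y\in\{0,1\}^{b-1}:\ y_Z=z}\chi_{\{a\}}(y)\,\omega(y)\,m(y),
\qquad
\omega=\prod_{\text{steps (S)}}
\frac{\prod_{j\in C,\,j<b}\kappa_j}{\sum_{y_{M\cap[b]}}\prod_{j\in C,\,j<b}\kappa_j}.
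\end{equation}
The weights $\omega(y)$ are positive and depend only on the margin of $w$ on
$[b-1]$.

The recursion is explicit for the tables $w=\wu(1+\varepsilon\chi_B)$ with
$B\neq\emptyset$. Summing over any coordinate in $B$ annihilates $\chi_B$, so
induction gives, at every stage and for all $k\in C$,
\begin{equation}\label{eq:parity}
\kappa_k=\tfrac12\big\{1+\varepsilon\chi_B\,\one(B\subseteq W,\ k=\max B)\big\}.
\end{equation}
For these tables, therefore,
\begin{equation}\label{eq:Fparity}
F_z=\varepsilon\,\chi_{B\cap Z}(z)\,\one(\{a,b\}\subseteq B\subseteq W).
\end{equation}
For each constrained $A$, take a separation at its final stage with $a\in A$, and
put $F_A=2^{-|Z|}\sum_z\chi_{A\cap Z}(z)F_z$. At $\wu$ we have
$dF_A(\wu\chi_B)=\one(A=B)$. Since $\delta_y=\sum_B\chi_B(y)\wu\chi_B$, the
differentials at $\wu$ also satisfy
\begin{equation}\label{eq:dF}
dF_A(\delta_y)=\chi_A(y),\qquad
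dF_z(\delta_y)=2^{|Z|}\chi_{\{a,b\}}(y)\,\one(y_Z=z).
\end{equation}

The next lemma is a local form of the main theorem of \citet{evans2018} for
binary variables. Our proof adapts the parity construction that
\citet{evans2021} uses for pairs.

\begin{lemma}\label{lem:local}
\begin{enumerate}
\item[(i)] If $S$ is free, then $\wu(1+\varepsilon\chi_S)\in\M$ for all small
$\varepsilon$.
\item[(ii)] Near $\wu$, the variety $V$ is the manifold of codimension $c$ defined
by the equations $F_A=0$, with $A$ constrained. Its real points near $\wu$ belong
to $\M$.
\item[(iii)] For any separation, every $B$ with $\{a,b\}\subseteq B\subseteq W$ is
constrained.
\end{enumerate}
\end{lemma}

\begin{proof}
Sums of bits are modulo two. For each free $A$, choose a spanning tree of
$\leftrightarrow$ edges on $C_A$. Give each tree edge a fair bit, carried by a
hidden parent of its endpoints. For $k\in C_A$, let $\zeta_k^A$ be the sum of the
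bits on the edges at $k$. For $k=\max A$, also add a private bit $\eta_A$ with
$\E(-1)^{\eta_A}=\theta_A$. All bits are independent, including across sets $A$.
The edge bits of a tree map bijectively to the vectors with even sum. Hence
$(\zeta^A_k)_{k\in C_A}$ has mass function
\[
2^{-|C_A|}\big\{1+\theta_A(-1)^{\sum_k\zeta_k^A}\big\},
\]
and every proper subvector is uniform.

Each $i$ in the symmetric difference $A\triangle C_A$ has a child in $C_A$. For
$i\in A\setminus C_A$ this is because $A$ is free. For $i\in C_A\setminus A$ it is
because (S) does not remove $i$. Choose one such child $\mathrm{ch}_A(i)$.

Let each list $k$ privately draw $\sigma_k$ uniformly among the free sets $A$ with
$k\in C_A$. The set $\{k\}$ is one of them. Then set
\[
Y_k=\zeta_k^{\sigma_k}+\sum_{i:\ \mathrm{ch}_{\sigma_k}(i)=k}Y_i .
\]
This mechanism has the form \eqref{eq:model}. Given $\sigma$, the map from
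$(\zeta_k^{\sigma_k})_k$ to $Y$ is a triangular bijection. Call $A$
\textit{active} if $\sigma_k=A$ for all $k\in C_A$. For an active $A$,
\[
\sum_{k\in C_A}\zeta_k^A=\sum_{k\in C_A}Y_k+\sum_{i\in A\triangle C_A}Y_i
=\sum_{k\in A}Y_k .
\]
The law of $Y$ is therefore
\[
p^\theta=\wu\,\E_\sigma\prod_{A\text{ active}}(1+\theta_A\chi_A).
\]
Each free set is active with positive probability. Taking a single nonzero
$\theta_S$ proves (i).

The $c$ differentials $dF_A$ are independent at $\wu$. So the equations $F_A=0$
define a manifold of dimension $2^J-c$ near $\wu$, which contains $V$ locally.
The polynomial map $(\lambda,\theta)\mapsto\lambda p^\theta$ takes values in $V$,
and in $\M$ at real points near $(1,0)$. Its differential at $(1,0)$ has rank
$1+(2^J-1-c)=2^J-c$. The inverse function theorem, over the complex and the real
numbers, gives (ii).

Finally, (iii) follows from (i) and \eqref{eq:Fparity}, since $F_z$ vanishes on
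$\M$.
\end{proof}

If $c\geq1$, then \eqref{eq:dF} shows that $\delta_0$ is not tangent to $V$ at
$\wu$. With a bar denoting Zariski closure, it follows that
\begin{equation}\label{eq:dim}
\dim\overline{\pi V}=\dim V=2^J-c .
\end{equation}

\subsection*{B. Proofs}

A statement about a \textit{generic} point of an irreducible complex variety is
one that holds on a nonempty Zariski-open subset. We use the following standard
facts \citep{harris1992}. Proper subvarieties of an irreducible variety have
smaller dimension, and its nonempty Euclidean-open subsets are Zariski dense. For
a polynomial map between irreducible complex varieties that has dense image:
\begin{itemize}
\item the image of a nonempty Zariski-open set contains a nonempty Zariski-open
set;
\item at a generic point, the differential maps the tangent space onto the
tangent space of the target;
\item if the generic fiber is a single point, the map has a rational inverse.
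\end{itemize}

Theorems~\ref{thm:known} and~\ref{thm:unknown} rest on two lemmas. The first shows
that a diagram with $c\geq 1$ either has an ordinary conditional independence, or
has a second equation that involves the missing cell.

\begin{lemma}\label{lem:dich}
If $c\geq1$, there is a separation for which one of the following holds.
\begin{enumerate}
\item[(I)] Every table in $\M$ satisfies $Y_a\indep Y_b\mid Y_Z$.
\item[(II)] For some $z\neq0$, we have $\partial F_z/\partial w_0\neq0$ at some
table in $\M$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix a list $b$ that is the largest element of some constrained set. Among the
constrained sets with largest element $b$, choose $A$ of maximal size, and
subject to that, with minimal sum of labels. Take a separation at its final stage
with $a\in A$. By Lemma~\ref{lem:local}(iii), the final $W$ is constrained, so
$W=A$. Thus $Z=A\setminus\{a,b\}$, and every fixed list belongs to $Z\cup\{a\}$.

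Call $(i,j)$ an \textit{inversion} if $i<j$ and $j$ is fixed at an earlier step
than the one at which $i$ is summed out.

\medskip\noindent\textit{Step 1: with no inversion, (I) holds.}
We claim that $\kappa_k=p(y_k\mid y_{W\cap[k-1]})$ for all $k\in C$ at every
stage. Step (F) preserves this. Consider a step (S), and let $j^*$ be the largest
list fixed so far, or $0$ if there is none. All members of $M$ exceed $j^*$, so
nothing changes for $k<j^*$. For $k>j^*$, the factors with $j<j^*$ cancel in
\eqref{eq:update}. Since $C$ and $W$ agree above $j^*$, the remaining product in
the numerator is $p(y_{W\cap(j^*,k]}\mid y_{W\cap[j^*]})$, and likewise in the
denominator with $k-1$ in place of $k$. Summing and dividing proves the claim. At
the final stage, $\kappa_b=p(y_b\mid y_a,y_Z)$, and the equations $F_z=0$ give (I).

\medskip\noindent\textit{Step 2: a formula for the derivative.}
Let $S$ be a free set with largest element $b$. Take
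$w=\wu(1+\varepsilon\chi_S)\in\M$ with $\varepsilon\neq0$. Its margin on $[b-1]$ is
uniform, and $m=\frac12(1-\varepsilon\chi_{S\setminus\{b\}})$. Adding
$\tau\delta_0$ to $w$ leaves $m(y)$ unchanged for $y\neq0$. It makes the margin on
$[b-1]$ proportional to $1+\tau\sum_{B\subseteq[b-1]}\chi_B$.

Let $\B$ be the family of sets $B\subseteq[b-1]$ with two properties: some member
of $B$ is summed out, and $\max B\in C$ just before the first step at which this
happens. By \eqref{eq:linear} and \eqref{eq:parity}, a margin proportional to
$1+\tau\chi_B$ has $\omega$ proportional to $1+\tau\chi_B\one(B\in\B)$, with a
constant that does not depend on $\tau$. By linearity of the differential,
\[
\frac{\partial\log\omega}{\partial w_0}=\sum_{B\in\B}\chi_B
\qquad\text{at }w .
\]
Insert this into \eqref{eq:linear} for $z\neq0$. The constant part of $m$
contributes nothing, since each $B\in\B$ contains a list outside $Z\cup\{a\}$. The
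sum of $\chi_{\{a\}}\chi_B\chi_{S\setminus\{b\}}$ over $\{y:y_Z=z\}$ is zero unless
$B\setminus Z$ equals
\[
R=\big(S\setminus(Z\cup\{b\})\big)\triangle\{a\}.
\]
Therefore, for $z\neq0$,
\[
\frac{\partial F_z}{\partial w_0}
=\varepsilon\,\chi_{S\cap Z}(z)\sum_{D\subseteq Z}\one(R\cup D\in\B)\,\chi_D(z).
\]
A function on $\{0,1\}^Z$ vanishes at every $z\neq0$ exactly when its coefficients
in the basis $(\chi_D)$ are all equal. So (II) follows if we find a free $S$ for
which $\one(R\cup D\in\B)$ is not constant in $D\subseteq Z$.

\medskip\noindent\textit{Step 3: some inversion $(i,j)$ has $j\in Z$.}
The set $S=A\cup\{i\}$ is free, because $A$ has maximal size. It gives $R=\{i\}$.
We have $\{i\}\in\B$, whereas $\{i,j\}\notin\B$ because $j$ is fixed before $i$ is
summed out. Hence (II) holds.

\medskip\noindent\textit{Step 4: inversions exist, and all have the form $(i,a)$.}
Fix one of them. We first find $v\in Z$ with $v>a$. Just before $i$ is summed out,
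$a$ is fixed and $W$ strictly contains $A$. If $a$ had no child in $C$ at that
stage, Lemma~\ref{lem:local}(iii) would make $W$ a larger constrained set. So $a$
has a child that survived the first step. Hence there is a directed path in $G$ of
positive length from $a$ to $Z\cup\{b\}$. If it ends in $Z$, let $v$ be its
endpoint. Otherwise let $v$ be the vertex before $b$. Then
$v\in\pa(C_A)\subseteq A$, and $v\neq a$ because $a\notin\pa(C_A)$. In both cases
$v\in Z$ and $v>a$.

The set $S=(A\setminus\{a\})\cup\{i\}$ has the same size as $A$ and a smaller sum,
so it is free. It gives $R=\{i,a\}$, which is not in $\B$ because $(i,a)$ is an
inversion. On the other hand, $(i,v)$ is not an inversion, so $v\in C$ just before
$i$ is summed out. Thus $\{i,a,v\}\in\B$, and (II) holds.
\end{proof}

The second lemma shows that under (II), neither $V$ itself nor another symmetric
model can supply a second value of the missing cell. It compares tangent spaces at
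points with the same projection, a classical device that goes back to Segre
\citep[see][]{calabri2001}.

\begin{lemma}\label{lem:rigid}
Suppose (II) holds. Let $V'$ be a symmetric model with
$\overline{\pi V'}=\overline{\pi V}$, possibly $V$ itself. Then there are nonempty
Zariski-open sets $O\subseteq V$ and $O'\subseteq V'$ such that $w\in O$,
$w'\in O'$ and $\pi w=\pi w'$ together imply $w=w'$.
\end{lemma}

\begin{proof}
Replace $V$ and $V'$ by the closures of their margins on $[b]$. These are again
symmetric models whose projections have the same closure, and the first is the
variety of the diagram induced on $[b]$. The functions $F_z$ and condition (II)
depend only on this margin. Two tables with the same observed part and the same
margin are equal. So we may assume $b=J$.

Use coordinates $w=(s,r)$, where $s_y=w_{(y,0)}+w_{(y,1)}$ and $r_y=w_{(y,1)}$ for
$y\in\{0,1\}^{b-1}$. In \eqref{eq:linear}, $\omega$ depends only on $s$, and
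$m(y)=r_y/s_y$. By (II), $Z$ is nonempty. Fix $v\in Z$. Write $T_w$ and $T'_{w'}$
for the tangent spaces of $V$ and $V'$, and $\langle\delta\rangle$ for the line
spanned by $\delta$.

\medskip\noindent\textit{Step 1: for generic $w\in V$,}
\begin{equation}\label{eq:rank}
\delta_{e_v}\notin T_w+\langle\delta_0\rangle
\qquad\text{and}\qquad
\delta_{e_b}\notin T_w+\langle\delta_0\rangle .
\end{equation}
Each $dF_z$ annihilates $T_w$. For each claim it is therefore enough to find two
such differentials whose matrix on the two relevant directions is invertible.
The determinant is a rational function and $V$ is irreducible, so it suffices to
check this at one positive table of $V$.

For the first claim, use $dF_0$ and $dF_z$ with $z=(e_v)_Z$. By \eqref{eq:dF},
their matrix on $(\delta_0,\delta_{e_v})$ at $\wu$ is diagonal and invertible.

For the second, use the table and the $z\neq0$ given by (II). The direction
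$\delta_{e_b}-\delta_0$ changes only $r_0$, so \eqref{eq:linear} gives
\[
dF_z(\delta_{e_b}-\delta_0)=0,\qquad
dF_0(\delta_{e_b}-\delta_0)=-\omega(0)/s_0\neq0 .
\]
Since $dF_z(\delta_0)\neq0$, the matrix on $(\delta_0,\delta_{e_b}-\delta_0)$ is
triangular and invertible.

\medskip\noindent\textit{Step 2: the tangent spaces agree modulo $\delta_0$.}
At generic points, $\pi$ maps the tangent spaces of $V$ and $V'$ onto those of
$\overline{\pi V}$. Hence, for generic $w\in V$ and $w'\in V'$ with $\pi w=\pi w'$,
\begin{equation}\label{eq:tangent}
T_w+\langle\delta_0\rangle=T'_{w'}+\langle\delta_0\rangle .
\end{equation}
Moreover, a generic $w'\in V'$ has such a partner $w$ in any prescribed nonempty
Zariski-open subset of $V$.

\medskip\noindent\textit{Step 3: thinning list $b$ is a tangent direction for both
varieties.}
Let $\Lambda(s,r)=(0,r)$. Multiplying $f_b(1\mid\cdot)$ by $\rho\in(0,1)$ in
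\eqref{eq:model} sends $(s,r)$ to $(s,\rho r)$. So $V$ is invariant under this map
for all $\rho$, and $\Lambda w\in T_w$. Partners have the same $r$, and so
$\Lambda w'=\Lambda w$. By \eqref{eq:rank} and \eqref{eq:tangent}, a generic
$w'\in V'$ satisfies
\begin{equation}\label{eq:thin}
\Lambda w'\in T'_{w'}+\langle\delta_0\rangle,
\qquad
\delta_{e_v}\notin T'_{w'}+\langle\delta_0\rangle .
\end{equation}
The flip of list $v$ preserves $V'$, commutes with $\Lambda$, and sends $\delta_0$
to $\delta_{e_v}$. So a generic $w'$ also satisfies
$\Lambda w'-\beta\delta_{e_v}\in T'_{w'}$ for some scalar $\beta$. Then
\eqref{eq:thin} forces $\beta=0$. Thus $\Lambda w'\in T'_{w'}$ for generic $w'$.

\medskip\noindent\textit{Step 4: conclusion.}
The flip of list $b$ is $(s,r)\mapsto(s,s-r)$, and it preserves both varieties.
Conjugating $\Lambda$ by this flip gives the map $(s,r)\mapsto(0,r-s)$, whose
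values are therefore also tangent at generic points. Subtracting it from $\Lambda$
shows that
\[
(0,s)\in T_w\qquad\text{and}\qquad(0,s')\in T'_{w'}
\]
for generic $w=(s,r)\in V$ and $w'=(s',r')\in V'$. Suppose $w'=w+\tau\delta_0$.
Then \eqref{eq:tangent} gives
\[
\tau(\delta_{e_b}-\delta_0)=(0,s')-(0,s)\in T_w+\langle\delta_0\rangle .
\]
By \eqref{eq:rank}, $\tau=0$. We have imposed finitely many generic conditions,
each on $w$ alone or on $w'$ alone, and these define $O$ and $O'$.
\end{proof}

Under (I) there is an explicit formula instead. Let $t_{ij}(w)$ be the sum of the
cells with $y_a=i$, $y_b=j$ and $y_Z=0$. Then $t_{00}t_{11}=t_{10}t_{01}$ on $V$,
and $w_0$ appears only in $t_{00}$. So for any table $w'$ with $t_{11}(w')\neq0$,
the only possible table in $V$ with the same observed part is
\begin{equation}\label{eq:LP}
w'+\tau(w')\delta_0,\qquad\text{where}\quad
\tau=\frac{t_{10}t_{01}}{t_{11}}-t_{00}.
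\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:known}]
(a) If $c=0$, then $V$ is the whole space by Lemma~\ref{lem:local}. The boundary of
the semialgebraic set $\M$ has smaller dimension, so it lies in the zero set of a
nonzero polynomial \citep{bochnak1998}. A generic $w\in\M$ is thus an interior
point, and $w+\tau\delta_0\in\M$ for all small $\tau$.

(b) Fix a positive $q$ and any separation. Let $w_0=t\to\infty$ with $\pi w=q$. At
a given stage, let $\ell(y)$ be the first list in $W$ whose coordinate equals one,
or $\infty$ if there is none. We claim that, for every $k\in C$,
\begin{equation}\label{eq:order}
\kappa_k(y)\asymp t^{-1}\ \text{ if }\ell(y)=k,
\qquad
\kappa_k(y)\asymp1\ \text{ otherwise},
\end{equation}
where $\asymp$ means that the ratio stays bounded away from zero and infinity.
This holds initially and is preserved by (F).

Consider a step (S). By \eqref{eq:order}, the product
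$\prod_{j\in C,\,j\leq k}\kappa_j$ has order $t^{-1}$ if $\ell\in C\cap[k]$, and
order one otherwise. Let $\ell'$ be defined like $\ell$, with $W\setminus M$ in
place of $W$. If $\ell'\in C\cap[k]$, then every term in the numerator of
\eqref{eq:update} has $\ell=\ell'$ or $\ell\in M\cap[k]\subseteq C$, so the
numerator has order $t^{-1}$. If $\ell'\notin C\cap[k]$, then the term with
$y_{M\cap[k]}=0$ has order one, and so does the numerator, because all terms are
positive. The same holds for the denominator with $[k-1]$ in place of $[k]$.
Dividing proves \eqref{eq:order} after the step.

In the definition of $F_0$, the first term has $\ell=a<b$ and the second has
$\ell=b$. So $F_0>0$ for large $t$. Thus $F_0$ is a nonzero rational function of
$t$, defined for all $t>0$. It has finitely many zeros, and they include $I_G(q)$.

(c) Apply Lemma~\ref{lem:dich}. Under (I), the claim follows from \eqref{eq:LP}.
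Under (II), apply Lemma~\ref{lem:rigid} with $V'=V$, and let $V_0$ be the complement
of $O\cap O'$ in $V$. By \eqref{eq:dim}, $\overline{\pi V_0}$ is a proper subvariety
of $\overline{\pi V}$. For generic $w$, all tables in $V$ with observed part
$\pi w$ therefore lie in $O\cap O'$, and so they equal $w$. Hence
$\pi:V\to\overline{\pi V}$ has a rational inverse, whose missing-cell coordinate is
$g_G$. Since $\M$ is Zariski dense in $V$, these statements hold for generic
$w\in\M$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:unknown}]
(a) The set $\{w\in V:\pi w\in\overline{\pi V'}\}$ is a subvariety of $V$. We must
show that it is proper. Suppose it equals $V$. By \eqref{eq:dim},
\[
\dim V=\dim\overline{\pi V}\leq\dim\overline{\pi V'}\leq\dim V'\leq\dim V .
\]
By irreducibility, $\overline{\pi V'}=\overline{\pi V}$. It now suffices to prove
$V'\subseteq V$, since equality of dimensions then gives the contradiction $V'=V$.
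Apply Lemma~\ref{lem:dich}.

Under (II), a generic $w'\in V'$ has a partner in the set $O$ of
Lemma~\ref{lem:rigid}, and equals that partner. So $V'\subseteq V$.

Under (I), a generic $w'\in V'$ has a partner in $V$, which is given by
\eqref{eq:LP}. By continuity, $w'+\tau(w')\delta_0\in V$ for all $w'\in V'$ near
$\wu$. Note that $\tau(\wu)=0$. Since $c\geq2$, there are distinct constrained sets
$A_1$ and $A_2$. Choose $k\in A_1\triangle A_2$, and let $\widetilde\tau$ be $\tau$
composed with the flip of list $k$. Both varieties are invariant under this flip,
so also $w'+\widetilde\tau(w')\delta_{e_k}\in V$ for all $w'\in V'$ near $\wu$.

Let $F=(F_A)$ be the vector of all $c$ constraints. It vanishes at both of these
points of $V$. Integrating $dF$ along the two segments from $w'$ gives
\[
-F(w')=\tau(w')\,d(w')=\widetilde\tau(w')\,\widetilde d(w'),
\]
where $d$ and $\widetilde d$ are the averages of $dF(\delta_0)$ and
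$dF(\delta_{e_k})$ along the segments. By \eqref{eq:dF}, as $w'\to\wu$,
\[
d(w')\to(1,\dots,1),\qquad \widetilde d(w')\to\big(\chi_A(e_k)\big)_A .
\]
The second limit has entries of both signs, so $d$ and $\widetilde d$ are linearly
independent near $\wu$. Hence $\tau=0$ on a Euclidean neighborhood of $\wu$ in
$V'$. This neighborhood lies in $V$ and is Zariski dense in $V'$, so
$V'\subseteq V$.

The statement about the rule follows because $\V$ is finite, using
Theorem~\ref{thm:known}(c).

(b) If $c\leq1$, then $\overline{\pi V}$ is the whole space of observed parts, which
has dimension $2^J-1$. Each member of $\V$ has a projection of dimension at most
$2^J-2$. So a generic $\pi w$ lies in none of these projections.

(c) If $c=1$, then Lemma~\ref{lem:local}(iii) forces $Z=\emptyset$ in every
separation. So (I) holds and reads $Y_a\indep Y_b$. By Lemma~\ref{lem:local}(ii),
$\M$ coincides near $\wu$ with the smooth hypersurface $t_{00}t_{11}=t_{10}t_{01}$.
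Obtain $G'$ by permuting the lists so that the constrained pair becomes a
different pair $A'$.

By \eqref{eq:LP}, every $q$ near $\pi\wu$ has a completion in $\M(G)$ and a
completion in $\M(G')$, both continuous in $q$. For small $\varepsilon\neq0$, the
table $\wu(1+\varepsilon\chi_{A'})$ belongs to $\M(G)$ but not to $\M(G')$. So the
two completions differ on a nonempty open set of observed parts. The projection of
an exceptional set of either model has dimension at most $2^J-2$. The open set
therefore contains a $q$ whose two completions are both generic, and no function
of $q$ can equal both missing cells.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:eif}]
Near a regular table, $\pi$ is a diffeomorphism from the real points of $V$ onto
their image. In particular, \eqref{eq:h} is feasible, and its solution is unique and
smooth in $w$.

Along a smooth submodel with score $S$, the derivative $\dot w(x)$ lies in
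$T_{w(x)}$. So $\dot w_0=\sum_{y\neq0}h_y\dot q_y$, and differentiating
\eqref{eq:psi} gives
\[
\E_\QQ\Big[\sum_{y\neq0}h_y\dot q_y(X)\Big]
+\E_\QQ\big[w_0(X)\,\E_\QQ(S\mid X)\big]=\E_\QQ[\phi S].
\]
Thus $\phi$ is an influence function. To see that it is efficient, we show that it
is itself a score. Write
\[
\phi=\{w_0(X)-\E_\QQ w_0(X)\}+\{H-w_0(X)\}.
\]
The first term is a score for the unrestricted law of $X$. The second is the
conditional score of the perturbation $\dot q_y=(h_y-w_0)q_y$, where $h_y=0$ for
profiles that involve the other $K-J$ lists. This perturbation sums to zero. The
first-order condition for \eqref{eq:h} gives $(h_yq_y)_{y\neq0}\in\pi T_w$. Also
$q\in\pi T_w$, because $V$ is a cone. So the perturbation is tangent to the model,
and the interior condition allows it to be followed in both directions. The
variance formula follows by conditioning on $X$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:onestep}]
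(a) Constants depend only on $V$ and $\K$. First,
$\norm{w-w'}\lesssim\norm{\pi w-\pi w'}$ on $\K$. Otherwise there are convergent
sequences of distinct pairs along which $\norm{\pi w-\pi w'}/\norm{w-w'}\to0$. Their
limits have the same observed part, so they coincide by regularity. A subsequence
of the normalized differences then converges to a unit tangent vector in the kernel
of $\pi$, which contradicts $\delta_0\notin T_w$. It follows that
\[
\norm{\widehat w(x)-w(x)}\lesssim\norm{\pi\widehat w(x)-q(x)}
\leq2\norm{\widehat q(x)-q(x)} .
\]
Since $\K$ is a compact subset of a smooth manifold, $h$ is bounded and Lipschitz
on $\K$, and $\dist(w-\widehat w,T_{\widehat w})\lesssim\norm{w-\widehat w}^2$. The
linear form $\nu(v)=\sum_{y\neq0}h_y(\widehat w)v_y-v_0$ vanishes on
$T_{\widehat w}$, which contains $\widehat w$. Therefore
\[
\big|\E_\QQ(\widehat H-H\mid X)\big|=|\nu(w)|=|\nu(w-\widehat w)|
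\lesssim\norm{\widehat q(X)-q(X)}^2,
\qquad
\E_\QQ(\widehat H-H)^2\lesssim\xi^2 .
\]
Now $\widehat\psi^{-1}-\psi^{-1}-\QQ_N(\phi)=\QQ_N(\widehat H-H)$. Given
$\widehat q$, this has mean $O(\xi^2)$ and variance $O(\xi^2/N)$. This proves the
bound, and the central limit theorem gives the limit.

(b) For the true model, the left side of \eqref{eq:select} is at most
$\QQ_N\norm{\widehat q-q}^2$. This is $o_\PP(N^{-1/2})$ by Markov's inequality. Let
$V'\neq V$ be a member of $\V$ with $\dim V'\leq\dim V$. By
Theorem~\ref{thm:unknown}(a), $q(X)$ lies outside the compact set $\pi\K_{V'}$ with
positive probability. By the law of large numbers and the triangle inequality, the
left side of \eqref{eq:select} for $V'$ is then bounded away from zero in
probability. Since $\V$ is finite, $\PP(\widehat V=V)\to1$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:n}]
Set $H_i=0$ for unobserved units. By Theorem~\ref{thm:onestep} and $N/n\to\psi$,
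\[
\widehat n-n=\sum_{i=1}^n\{H_i-\one(Y_i=0)\}+o_\PP(\sqrt n).
\]
The summands are iid and bounded. By \eqref{eq:psi}, $\psi\E_\QQ H=1-\psi$. So they
have mean zero and variance $\psi\E_\QQ H^2+1-\psi=\psi\E_\QQ\{H(1+H)\}>0$. This
variance is the limit in probability of
$n^{-1}\sum_{i=1}^N\widehat H_i(1+\widehat H_i)$. The result follows from the central
limit theorem and Slutsky's lemma.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:two}]
Let $p$ be the normalized table, and define
\[
P(y_1,z,y_4)=p(y_1)\,p(Y_3=0,\,y_4\mid y_1,\,Y_2=z),\qquad z=0,1 .
\]
Multiplied by the table total, the pairs
$\big(\sum_{y_1}P(y_1,z,0),\ \sum_{y_1}P(y_1,z,1)\big)$ are
\[
\begin{array}{c|cc}
 & z=0 & z=1\\ \hline
w_0=2 & (320,\,360) & (16,\,18)\\
w_0=22 & (358,\,358) & (20,\,20)
\end{array}
\]
In each row the two pairs are proportional to a common distribution $\beta$ on
$\{0,1\}$. Also $\sum_zp(Y_3=0\mid y_1,Y_2=z)<1$. For $y_1=0$ this sum is $0.5$ or
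$0.9$, and for $y_1=1$ it is $0.855$.

Define a joint law of $Y_1$, $U\in\{0,1,*\}$ and $U'\in\{0,1\}$ as follows. Give mass
$P(y_1,z,y_4)$ to $(Y_1,U,U')=(y_1,z,y_4)$ for $z=0,1$. Put the rest of the mass
$p(y_1)$ on $U=*$, with $U'$ drawn from $\beta$. Then $U$ and $U'$ are independent.

Now generate the lists. Draw $Y_1$ from its conditional law given $(U,U')$, and
$Y_2$ from $p(y_2\mid y_1)$. Set $Y_3=0$ exactly when $U=Y_2$. Set $Y_4=U'$ if
$Y_3=0$, and let $Y_4$ be a fair coin otherwise. This mechanism follows the diagram.
It reproduces $p$ on the cells with $y_3=0$ and on the margin of $(Y_1,Y_2)$. It
therefore reproduces the remaining cells too, since the last two columns of the
table are equal.
\end{proof}

\end{document}
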